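# Transfer of an isotropically trained neural network to the Ising model with arbitrary anisotropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** A neural network trained on the isotropic two-dimensional Ising model is known from simulations to give the critical temperature and the correlation length exponent of the model with a diagonal coupling only at moderate anisotropy. The estimates deteriorate for $J_d/J<-0.4$. We prove that this limit is removed by a fixed majority-rule input layer, which contains no couplings, critical temperatures or exponents. Any network placed behind this layer that separates the two isotropic phases locates the transition with error $O(1/L)$ at every anisotropy with a ferromagnetic transition, including all $J_d/J>-1$. For the fully trained network, and for any accurate network with binary output, the peak of the output fluctuations has width between $c/L$ and $C/L$, which gives $\nu=1$. Without the layer, the fully trained network misses the transition for every $J_d\ne0$. Its error tends to $18.8\%$ on approach to the fully frustrated point. Oscillating correlations above the disorder temperature thus neither prevent transfer nor are needed for it to fail.

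**1. Introduction.** Supervised learning has become a common way to study phase transitions. A network learns to assign snapshots to one of two phases. Its mean output then locates the critical temperature [1], and the width of the peak in its output fluctuations gives the correlation length exponent $\nu$ [2]. Training needs labels, so the method is most useful when a network trained on a solved model can be applied to another one.

Sukhoverkhova and Shchur [3] examined this question for the Ising model. They trained a convolutional network on the isotropic square lattice and tested it, for sizes $L\le120$, on the lattice with an added diagonal coupling $J_d$. The estimates were satisfactory for $-0.4\le J_d/J\le1$ and deviated systematically below this range. They attributed the deviation to the oscillating correlations above Stephenson's disorder temperature [4] and to the nearby fully frustrated point $J_d/J=-1$. Later numerical work treated orthogonal anisotropy [5] and transfer between universality classes [6].

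Several mechanisms of transfer have been proposed. Kim and Kim [7] explained it for small networks that read the magnetization, using finite-size scaling. Basu et al. [8] observed that the energy becomes a poor predictor when the couplings change. Arnold and Schäfer [9] expressed the output of a fully trained network through the distribution of its input. Long-distance spin products have been used as inputs [10], and majority-rule block spins [11] have been combined with networks [12]. To our knowledge, none of this work proves that the estimates are correct for a frustrated test model.

We give such a proof for the whole ferromagnetic domain and for any architecture behind one fixed input layer (Theorems 1 and 2). We also compute the error of the fully trained network without this layer (Theorem 3). The difficulty is that for $J_d<0$ the usual correlation inequalities are unavailable. We use the known fact [13, 14] that, in the ordered phase, the transfer matrix shares its eigenvectors with that of a square-lattice ferromagnet. Comparing the two spectra carries the required bounds over to the frustrated model. No simulations are used.

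**2. Models under study.** We consider spins $\sigma_{x,y}=\pm1$ on the periodic $L\times L$ lattice, with $k_B=1$ and

$$\mathcal H=-\sum_{x,y}\sigma_{x,y}\left(J_h\sigma_{x+1,y}+J_v\sigma_{x,y+1}+J_d\sigma_{x+1,y+1}\right),\tag{1}$$

$$J_h>0,\qquad J_v>0,\qquad J_d>-\min(J_h,J_v).\tag{2}$$

Up to a relabelling of the three directions, (2) is the whole domain with a ferromagnetic transition [15]. The training model has $J_h=J_v=1$, $J_d=0$, and critical temperature $T_0$.

Put $(K_1,K_2,K_3)=(J_h,J_v,J_d)/T$, $C_i=\cosh2K_i$, $S_i=\sinh2K_i$ and $x_i=e^{-2K_i}$. The numbers $w_1=x_2x_3$, $w_2=x_1x_3$, $w_3=x_1x_2$ lie in $(0,1)$ and have positive derivatives in $T$. The critical temperature $T_c$ solves $w_1+w_2+w_3=1$ [15]. The combination $h=S_1C_2C_3+C_1S_2S_3$ satisfies

$$\begin{aligned}4x_1x_2x_3\,(h-C_1)&=(1-w_1-w_2-w_3)(1-w_1+w_2+w_3),\\ 4x_1x_2x_3\,(h+C_1)&=(1+w_1+w_2-w_3)(1+w_1-w_2+w_3).\end{aligned}\tag{3}$$

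Hence $h+C_1>0$, and $h-C_1$ has a simple zero at $T_c$ and is positive below it.

Let $V$ be the row-to-row transfer matrix, with each horizontal bond shared equally between adjacent factors. We recall its free-fermion form [13, 14]. The momenta $p\in(-\pi,\pi]$ are odd multiples of $\pi/L$ in the sector even under spin reversal, and even multiples in the odd sector. Define

$$A_p=C_1C_2C_3+S_1S_2S_3-S_1\cos p>0,\qquad v_p=(h-C_1\cos p,\ \sin p),\qquad\omega_p=|v_p|.$$

In an orthonormal basis independent of the couplings, $V$ factorizes over pairs $\pm p$. On the empty and doubly occupied states of a pair it acts as

$$2\begin{pmatrix}A_p+h-C_1\cos p&\sin p\\ \sin p&A_p-h+C_1\cos p\end{pmatrix}.\tag{4}$$

On the singly occupied states it acts as $2(S_2+S_3e^{\pm ip})$. The unpaired momenta $0$ and $\pi$ give scalar factors. For $K_1=0$ this is the diagonal transfer matrix of the square lattice, and the horizontal bonds multiply the block on both sides by $\mathrm{diag}(e^{K_1},e^{-K_1})$. These identities are analytic in the couplings, so they hold for either sign of $K_3$. The determinant gives $A_p^2-\omega_p^2=|S_2+S_3e^{ip}|^2$.

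Thus $V$ is normal. Its orthonormal eigenvectors $|\Omega\rangle$ are labelled by sets of momenta, and their eigenvalues are

$$\Lambda_\pm\prod_{p\in\Omega}\lambda_p,\qquad\Lambda_\pm=\prod_p\left[2(A_p+\omega_p)\right]^{1/2},\qquad\lambda_p=\frac{S_2+S_3e^{ip}}{A_p+\omega_p}.\tag{5}$$

Here $\pm$ denotes the even or odd sector. The size of $\Omega$ is even, except in the odd sector above $T_c$, where it is odd. The even vacuum $\psi$ is the positive Perron vector. Below $T_c$ there is also a real odd vacuum $\varphi$. Both are translation invariant. The column-to-column matrix has the same form with $J_h$ and $J_v$ exchanged.

By (4), the eigenvectors depend only on $C_1$ and $h$. For $T<T_c$ they are therefore those of the square-lattice ferromagnet with couplings $(K_1,K',0)$, where

$$\cosh2K'=h/S_1>1.\tag{6}$$

We call this ferromagnet the *partner*. Its modulus $k=(S_1\sinh2K')^{-1}$ obeys $k^{-2}=1+h^2-C_1^2$.

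**3. Neural network training.** Fix an integer $b\ge2$. Let $L=bn$, and let $\ell$ be the largest odd integer not exceeding $n/2$. The input layer turns a snapshot into the $b\times b$ image

$$\tau_{ij}=\operatorname{sign}\sum_{y=0}^{\ell-1}\sigma_{in,\,jn+y},\qquad0\le i,j<b.\tag{7}$$

This is a convolution with a constant column kernel, stride $n$ and sign activation.

A *network* is any function $f(\tau)$ with values in $[0,1]$, read as the probability of the paramagnetic phase. Its architecture and training procedure are arbitrary, and it may depend on $L$. Fix two temperatures $T_1<T_0<T_2$ and a tolerance $0<\delta<1/2$. We call $f$ *validated* if, in the isotropic model,

$$\langle f\rangle_{T_1}\le\delta,\qquad\langle f\rangle_{T_2}\ge1-\delta.\tag{8}$$

No anisotropic data enter this condition.

We also consider the *fully trained* network. It minimizes the expected cross-entropy on isotropic data with $T$ uniform in $[T_0-0.3,T_0+0.3]$, the window of [3]. If its input $X$ has probability $W_T(X)$, pointwise minimization gives [9]

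$$f^*(X)=\int_{T_0}^{T_0+0.3}W_T(X)\,dT\Big/\int_{T_0-0.3}^{T_0+0.3}W_T(X)\,dT.\tag{9}$$

**4. Testing.** The network is applied unchanged to model (1). As in [2, 3], we study

$$P(T;L)=\langle f\rangle_T,\qquad D(T;L)=\left(\langle f^2\rangle_T-\langle f\rangle_T^2\right)^{1/2}.\tag{10}$$

Using $N$ independent snapshots adds an error $O(N^{-1/2})$ to $P$ and $D^2$, uniformly in $L$.

The test temperature ranges over a compact interval $I\subset(0,\infty)$ with $T_c$ in its interior. This interval may extend above the disorder temperature. We write

$$t=|T-T_c|,\qquad z=Lt.$$

Throughout, $L$ is sufficiently large, and $c,C$ denote positive constants that may change from line to line. They may depend on the couplings, $I$, $b$, $\delta$, $T_1$ and $T_2$, but not on $L$, $T$ or the network.

Let $Q_T$ be the distribution of the image (7). Let $Q_{\rm PM}$ be uniform on all $2^{b^2}$ images, and $Q_{\rm FM}$ uniform on the two constant images. We denote total variation distance by $d$.

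**Proposition.** *For all couplings (2) and $T\in I$,*

$$d(Q_T,Q_{\rm PM})\le C/z\quad(T>T_c),\qquad d(Q_T,Q_{\rm FM})\le C/z\quad(T<T_c).\tag{11}$$

*For $T,T'$ in a neighbourhood of $T_c$ independent of $L$,*

$$d(Q_T,Q_{T'})\le CL|T-T'|.\tag{12}$$

The next two sections prove this statement.

**5. Estimates for the transfer matrix and the partner.** Put $U=V/\Lambda_+$ and $\rho=\Lambda_-/\Lambda_+$. The operator norm of $U$ is one. Let $\Pi$ be the orthogonal projector onto $\psi$ above $T_c$, and onto the span of $\psi$ and $\varphi$ below $T_c$. We write $\|\cdot\|_1$ for the trace norm and $\|\cdot\|_2\le\|\cdot\|_1$ for the Hilbert–Schmidt norm.

**Lemma 1.** *Let $L/(4b)\le j\le L$.*

*(a) $|\lambda_p|\le e^{-c(t+|p|)}$ and $\|U^j\|_1\le C$.*

*(b) If $z\ge1$, then $|\ln\rho|\le C/(Lz)$ and $\|U^j-\Pi\|_1\le C/z$.*

*(c) In a fixed neighbourhood of $T_c$, the matrix $U^j$ is Lipschitz in $T$ in trace norm with constant $CL$, and $\operatorname{Tr}U^L\ge c$.*

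*Proof.* By (3), $c(t+|p|)\le\omega_p\le C(t+|p|)$. Since $|\lambda_p|^2=(A_p-\omega_p)/(A_p+\omega_p)$, we have $|\lambda_p|\le e^{-\omega_p/A_p}$. This gives the first bound in (a). In either sector it follows that

$$\sum_{\Omega\ne\emptyset}\prod_{p\in\Omega}|\lambda_p|^j\le\exp\Big(\sum_p|\lambda_p|^j\Big)-1\le Ce^{-cz}.\tag{13}$$

Let $g(p)=\ln(A_p+\omega_p)$, with Fourier coefficients $\hat g$. Then $2\ln\rho$ is the difference between the sums of $g$ over the two sets of momenta, so

$$\ln\rho=L\sum_{s\ \rm odd}\hat g(sL).$$

The bound $|g'''(p)|\le C(t+|p|)^{-2}$ and three integrations by parts give $|\hat g(s)|\le C/(t|s|^3)$. Thus $|\ln\rho|\le C/(Lz)$, which with (13) proves (b).

For $T\ne T_c$ we have $\partial_T\omega_p=(v_p/|v_p|)\cdot\partial_Tv_p$. The vector $v_p$ traces an ellipse, so its direction has bounded total variation in $p$. The same is then true of $\partial_Tg$. The two sets of momenta interlace, and hence $|\partial_T\ln\rho|\le C$. Integrating from $z=1$ gives $|\ln\rho|\le C/L$ for $z\le1$ as well. Together with (13), this completes (a).

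Next, $|\partial_T\lambda_p|\le C$. Differentiating the products in (5), we find that the absolute derivatives of the eigenvalues of $U^j$ sum to at most $CL$. The eigenvectors of (4) rotate with $T$ at a rate at most $C/|p|$. Rotations of different pairs give orthogonal contributions, so

$$\|\partial_T|\Omega\rangle\|^2\le C\sum_{p\ne0}p^{-2}\le CL^2.$$

With (a), these bounds give $\|\partial_TU^j\|_1\le CL$ on both sides of $T_c$. Since $U$ is continuous at $T_c$, the Lipschitz bound follows.

It remains to bound the trace. The triangles $\{(x,y),(x+1,y),(x+1,y+1)\}$ partition the bonds. Up to a positive factor, the weight of a triangle is

$$\alpha_0+\sum_{i=1}^3\alpha_i(\sigma\sigma')_i,\qquad4\alpha_0=1+w_1+w_2+w_3,\qquad4\alpha_1=1+w_1-w_2-w_3,$$

and cyclically, where $(\sigma\sigma')_i$ is the spin product on bond $i$. At $T_c$ we have $\alpha_i=w_i/2>0$. Near $T_c$, therefore, this expansion writes the partition function $Z=\operatorname{Tr}V^L$ as a sum of nonnegative terms.

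The partition function $Z'$ with antiperiodic vertical boundary condition is the sum of the same terms with signs. Hence $Z\ge(Z+Z')/2$, which is the trace of $V^L$ over the even sector. There $|p|\ge\pi/L$ and $\lambda_{-p}=\overline{\lambda_p}$, so

$$\operatorname{Tr}U^L\ge\tfrac12\prod_p(1+\lambda_p^L)+\tfrac12\prod_p(1-\lambda_p^L)\ge\prod_p(1-|\lambda_p|^L)\ge c.\qquad\square$$

For $T<T_c$ in $I$, the couplings of the partner stay in a compact subset of $(0,\infty)$, and $ct\le1-k\le Ct$. We use the Griffiths inequalities, the standard monotonicity properties of the random-cluster representation [16], and two published results about the square-lattice ferromagnet.

(F1) The spontaneous magnetization is $(1-k^2)^{1/8}$. The diagonal correlation in the plane, $\Gamma_k(j)=\langle\sigma_{0,0}\sigma_{j,j}\rangle$, depends on the couplings only through $k$ [17]. The sequence $j^{1/4}\Gamma_{1-1/j}(j)$ has a finite limit ([18]; see also [19, Theorem 1.1]).

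(F2) Let $B_j=[-j,j]^2$. There are an integer $R$ and $c>0$ such that the critical random-cluster measure in $B_{Rj}\setminus B_j$, with free boundary conditions, has an open circuit around $B_j$ with probability at least $c$. The constants are uniform for couplings in a compact set [20, Corollary 1.4].

**Lemma 2.** *Let $T<T_c$ and $z\ge1$. The correlation $G(y)=\langle\sigma_{0,0}\sigma_{0,y}\rangle$ of the partner on the infinite cylinder of circumference $L$ satisfies*

$$G(y)\le C\left[t^{1/4}+(1+y)^{-1/4}\right]\quad(y\ge0),\qquad G(y)\ge ct^{1/4}\quad(0\le y\le cL).$$

*Proof.* Let $M_j$ be the partner's magnetization at the centre of $B_j$ with plus boundary conditions. It decreases with $j$, and $M_j\ge(1-k^2)^{1/8}$.

Lowering $K'$ makes the partner critical, so the bound in (F2) holds for the partner by monotonicity. Condition on the outermost circuit, inside which the boundary condition is wired. For sites $a,a'\in B_j$, in the plane or in a cylinder containing $B_{Rj}$, we obtain

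$$\langle\sigma_a\sigma_{a'}\rangle\ge c\,\langle\sigma_a\sigma_{a'}\rangle^+_{B_{Rj}}\ge c\,M_{(R+1)j}^2.\tag{14}$$

On the cylinder this proves the lower bound.

In the plane, take $a=(0,0)$ and $a'=(j,j)$. The Griffiths inequality for the isotropic model shows that $\Gamma_k(j)$ decreases with $k$. For $j\le1/(1-k)$, (F1) and (14) then give

$$M_{(R+1)j}^2\le C\,\Gamma_{1-1/j}(j)\le Cj^{-1/4}.$$

Since $M_j$ decreases, $M_j^2\le C(t^{1/4}+j^{-1/4})$ for all $j\ge1$.

Finally, on the cylinder, fix to $+1$ all spins outside two disjoint boxes of radius $j=\lfloor\min(y,L)/3\rfloor$ around the two sites. This gives $G(y)\le M_j^2$. The upper bound follows because $L^{-1}\le t$; it is trivial for $y<3$. $\square$

**6. Distribution of the block spins.** We now prove the Proposition. In (11) we may assume that $z$ exceeds a large constant. The segments in (7) lie in $b$ horizontal bands of $\ell$ rows. Consecutive bands are separated by $j=n-\ell+1\ge n/2$ steps of the transfer matrix.

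*Paramagnetic phase.* The joint weight of the spins in the bands is a product of entries of $U$ inside the bands and entries of $U^j$ across the gaps. Replace the $b$ factors $U^j$ by $\Pi=|\psi\rangle\langle\psi|$, one at a time. At each step the sum of the absolute changes of the weights is at most

$$\sum_{s,s'}|(U^j-\Pi)(s,s')|\,Y(s',s)\le\|U^j-\Pi\|_2\,\|Y\|_2\le C/z.\tag{15}$$

Here $Y$ is the product of the remaining matrices. Its entries are nonnegative, and $\|Y\|_2\le C$ because it contains a factor $U^j$ or $\Pi$, while all other factors have operator norm one.

After the last replacement, the weight is a product of probability measures, one for each band. Thus the rows of $\tau$ are within distance $C/z$ of being independent.

Apply the same argument to the column transfer matrix and the $b$ columns $x=in$. It shows that the entries in one row of $\tau$ are within $C/z$ of being independent. Each entry is a fair sign by symmetry. This proves the first bound in (11).

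*Ferromagnetic phase, on the cylinder.* The rows of the infinite cylinder form a stationary Markov chain $s_y$, with distribution $\psi^2$ and transition probabilities $U(s,s')\psi(s')/\psi(s)$. We write $\mathbb E$ for its expectation.

Put $u_y=\varphi(s_y)/\psi(s_y)$. Then $\mathbb Eu_y^2=1$ and $\mathbb Eu_0u_y=\rho^y$. The function $|u|$ is even under spin reversal, so Lemma 1(a) gives

$$\rho^L\le\mathbb E|u_0||u_L|\le(\mathbb E|u_0|)^2+e^{-cz}.$$

By Lemma 1(b),

$$\mathbb E(|u_0|-1)^2\le C/z,\qquad\mathbb E(u_y-u_0)^2\le C/z\quad(0\le y\le L).\tag{16}$$

So $u$ is a nearly constant sign. We show that the majorities follow it.

Write $\sigma_{x,y}=mu_y+\eta_{x,y}$, where $m=\langle\varphi|\sigma_x|\psi\rangle$ does not depend on $x$. For nonempty sets $\Omega$ in the odd sector, define

$$a_\Omega=|\langle\Omega|\sigma_x|\psi\rangle|^2,\qquad E_\Omega=\sum_{p\in\Omega}(t+|p|)\ge t,\qquad\Phi(y)=\sum_{\Omega\ne\emptyset}a_\Omega e^{-E_\Omega y}.$$

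Below $T_c$ we have $\rho\le1$. The spectral expansion and Lemma 1(a) give

$$|\mathbb E\,\eta_{x,0}\eta_{x,y}|=\Big|\sum_{\Omega\ne\emptyset}a_\Omega\Big(\rho\prod_{p\in\Omega}\lambda_p\Big)^y\Big|\le\Phi(cy).\tag{17}$$

The partner has the same $m$, $a_\Omega$ and $\omega_p$. Denote its other quantities by primes. Its $\lambda'_p$ are positive and bounded away from zero, and $-\ln\lambda'_p=\operatorname{artanh}(\omega_p/A'_p)$ lies between $c(t+|p|)$ and $C(t+|p|)$. The proof of Lemma 1(b) applies to it and gives $e^{-Ct}\le\rho'\le1$. Every term in the spectral expansion of $G$ is therefore nonnegative, and

$$\Phi(Cy)\le G(y)\le m^2+\Phi(cy).\tag{18}$$

The left inequality, Lemma 2 and $E_\Omega\ge t$ imply, for real $y\ge0$,

$$\Phi(y)\le e^{-ty/2}\Phi(y/2)\le Ce^{-ty/2}\left[t^{1/4}+(1+y)^{-1/4}\right].\tag{19}$$

Now use the right inequality in (18), with $y$ a small fixed fraction of $L$. Lemma 2 and (19) give

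$$m^2\ge(c-Ce^{-cz})\,t^{1/4},$$

which is at least a constant times $t^{1/4}$ for large $z$. Summing (17) with the help of (19), we obtain

$$\mathbb E\Big(\frac1\ell\sum_{y=0}^{\ell-1}\eta_{x,y}\Big)^2\le\frac{Ct^{-3/4}}{\ell}\le\frac{Cm^2}{z}.\tag{20}$$

By (16) and (20), the mean spin of any segment, divided by $m$, differs from $u_0$ by a variable with second moment at most $C/z$. Also $|u_0|\ge1/2$ except with probability $C/z$. Chebyshev's inequality shows that all block spins equal $\operatorname{sign}(mu_0)$, except with probability $C/z$.

*Ferromagnetic phase, on the torus.* Let $\mathcal A$ be the event that the block spins in two given consecutive bands are not all equal. The rest of the torus spans $j'\ge n/2$ steps. The probability of $\mathcal A$ is

$$\operatorname{Tr}(Y_{\mathcal A}U^{j'})/\operatorname{Tr}U^L,$$

where $Y_{\mathcal A}$ is the sum over paths defining $U^{L-j'}$, restricted to $\mathcal A$. Its entries lie between zero and those of $U^{L-j'}$, so $\|Y_{\mathcal A}\|_2\le C$.

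By Lemma 1(b), the denominator is $2+O(1/z)$, and the numerator is

$$\operatorname{Tr}(Y_{\mathcal A}\Pi)+O(1/z)=\mathbb E\left[\mathbf 1_{\mathcal A}(1+uu')\right]+O(1/z).$$

Here $u$ and $u'$ refer to the first and last rows of the two bands. We have $|uu'|\le2+(|u|-1)^2+(|u'|-1)^2$. By (16) and the cylinder estimate, the numerator is $O(1/z)$. A union bound over consecutive bands and spin reversal symmetry give the second bound in (11).

*Dependence on temperature.* The image is a function of the $b$ columns $x=in$. Their joint weight is a cyclic product of $b$ entries of $U^n$, where $U$ now acts between columns. As in (15), the absolute $T$-derivatives of these weights sum to at most

$$b\,\|\partial_TU^n\|_2\,\|U^{L-n}\|_2\le CL.$$

The total weight is at least $c$ by Lemma 1(c). Normalizing gives (12). $\square$

**7. Estimation of the critical temperature.** Two estimators used in [3] are based on $P$. The first, $T_c^*(L)$, is the grid temperature at which $P$ is closest to $1/2$. The second, $T_c^\circ(L)$, interpolates linearly between the grid temperatures with $P$ closest to $1/2$ from below and from above.

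**Theorem 1.** *For all couplings (2) and every validated network,*

$$\left|P(T;L)-\mathbf 1_{\{T>T_c\}}\right|\le\delta+\frac{C}{L|T-T_c|}\qquad(T\in I,\ T\ne T_c).\tag{21}$$

*The equation $P(T;L)=1/2$ has a solution in $I$, and every solution is within $C/L$ of $T_c$. On a grid of step at most $c/L$, the same accuracy holds for $T_c^*(L)$ and $T_c^\circ(L)$.*

*Proof.* Apply (11) to the isotropic model at $T_1$ and $T_2$. By (8), the mean of $f$ is at most $\delta+C/L$ under $Q_{\rm FM}$ and at least $1-\delta-C/L$ under $Q_{\rm PM}$. These two distributions do not depend on the couplings. Applying (11) to the test model gives (21), since $I$ is bounded.

Put $\varepsilon=(1/2-\delta)/2$. By (21), $P<1/2$ at the left end of $I$ and $P>1/2$ at the right end, so a crossing exists by continuity. Also by (21), $|P-1/2|\le\varepsilon$ is possible only for $z\le C$.

By (12), on a sufficiently fine grid of step $c/L$, the function $P$ changes by at most $\varepsilon$ between neighbouring points near $T_c$. The grid points selected by either estimator therefore satisfy $|P-1/2|\le\varepsilon$. $\square$

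**8. Estimation of the correlation length critical exponent.** Let $\mu(L)$ be a point of $I$ where $D$ takes its maximum $D_{\max}$. Let $\sigma_l(L)$ and $\sigma_r(L)$ be the distances from $\mu(L)$ to the nearest points on the left and right where $D=D_{\max}/2$. For a Gaussian peak these are fixed multiples of the widths fitted in [3]. The exponent is read from the relation $\sigma\propto L^{-1/\nu}$ proposed in [2]. The peak must stand above the background allowed by the tolerance $\delta$.

**Theorem 2.** *For all couplings (2) and every validated network with $D_{\max}^2\ge5\delta$,*

$$|\mu(L)-T_c|\le\frac CL,\qquad\frac cL\le\sigma_l(L),\,\sigma_r(L)\le\frac CL.\tag{22}$$

*Hence both half-widths and the full width give $-\ln\sigma/\ln L=1+O(1/\ln L)$, that is, $\nu=1$.*

*The condition on $D_{\max}$ holds for every validated network with outputs in $\{0,1\}$ and $\delta\le1/20$. For $b\ge3$, the fully trained network (9) behind the layer (7) is validated and satisfies this condition with $\delta=1/100$.*

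*Proof.* Since $0\le f\le1$, (21) gives

$$D^2\le P(1-P)\le\delta+C/z.$$

Wherever $D\ge D_{\max}/2$ we have $D^2\ge5\delta/4$, and therefore $z\le4C/\delta$. This proves the upper bounds in (22).

By (12), $D^2$ is Lipschitz near $T_c$ with constant $CL$. Between the maximum and either half-maximum point it falls by at least $15\delta/4$. This proves the lower bounds.

For binary outputs $D^2=P(1-P)$, which equals $1/4$ at the crossing given by Theorem 1.

For the fully trained network, insert (11) for the isotropic model into (9). As $L\to\infty$, the output $f^*$ tends to $1$ on every nonconstant image, and to

$$\gamma=\frac1{1+2^{b^2-1}}\le\frac1{257}$$

on the two constant images. Both validation errors tend to $\gamma<1/100$. In the test model, (11) and continuity give a temperature at which the constant images have total probability $1/2$. There $D^2\to(1-\gamma)^2/4>5/100$. $\square$

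**9. The network without the block layer.** We now give the fully trained network (9) the entire snapshot, and test it at $J_h=J_v=J$ and $J_d/J>-1$. Define

$$\bar e(T)=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{h-C_1\cos p}{\omega_p}\,dp.\tag{23}$$

**Theorem 3.** *As $L\to\infty$, $P(T;L)\to0$ if $\bar e(T)>1/\sqrt2$, and $P(T;L)\to1$ if $\bar e(T)<1/\sqrt2$.*

*For every $J_d\ne0$ there is a fixed neighbourhood of $T_c$ on which $P$ tends uniformly to $0$ (if $J_d<0$) or to $1$ (if $J_d>0$). On this neighbourhood $D\to0$ uniformly, so the network detects no transition there.*

*In the limit $L\to\infty$ followed by $J_d/J\to-1$, at fixed $T/T_c$, the output jumps from $0$ to $1$ at*

$$\frac{T}{T_c}=\frac{\ln2}{\ln\left[2\sin(\pi/\sqrt8)\right]}=1.188\ldots\tag{24}$$

*Proof.* The limit of $L^{-2}\ln Z$ is [15]

$$\frac1{4\pi}\int_{-\pi}^\pi\ln\left[2(A_p+\omega_p)\right]dp.$$

It is continuously differentiable in the couplings, and the convergence is locally uniform by convexity. The identities $\partial_{K_1}A_p=2(h-C_1\cos p)$ and $\partial_{K_1}(h-C_1\cos p)=2A_p$ show that its derivative in $K_1$ is (23). By symmetry, so is its derivative in $K_2$.

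Let $e(\sigma)$ be the average of the spin products over the $2L^2$ horizontal and vertical bonds of a snapshot. The exponential Chebyshev inequality shows that $e(\sigma)\to\bar e(T)$ in probability, uniformly on compact temperature intervals.

At $T_c$ we have $h=C_1$. The substitution $s=\cos(p/2)$ in (23) gives

$$\bar e(T_c)=\frac2\pi\int_0^1\frac{C_1\,ds}{\sqrt{C_1^2-S_1^2s^2}}=\frac{2\theta}{\pi\sin\theta},\qquad\tan\theta=S_1=e^{-2J_d/T_c}.\tag{25}$$

The last equality is the criticality condition $x_1^2+2x_1x_3=1$. For the isotropic model, $\theta=\pi/4$ and $\bar e=1/\sqrt2$.

Isotropic snapshots have probabilities

$$W_T(\sigma)=\exp\left\{2L^2\left[Ke(\sigma)-F(K)+o(1)\right]\right\},\qquad K=1/T,$$

uniformly in $\sigma$ and in the training window. Here $F$ is convex and continuously differentiable, with $F'(1/T_0)=1/\sqrt2$.

Suppose $e(\sigma)\ge1/\sqrt2+\varepsilon$. Then $Ke(\sigma)-F(K)$ has slope at least $\varepsilon/2$ for all $K$ in the window up to $1/T_0+\varepsilon'$, with some $\varepsilon'>0$ depending only on $\varepsilon$. The numerator of (9) is therefore exponentially smaller than the denominator, and $f^*\to0$ uniformly on such snapshots. In the same way, $f^*\to1$ uniformly when $e(\sigma)\le1/\sqrt2-\varepsilon$. This proves the first assertion.

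The function $\theta/\sin\theta$ is strictly increasing on $(0,\pi/2)$. By (25), $\bar e(T_c)-1/\sqrt2$ has the sign of $-J_d$. Continuity of $\bar e$ and the bound $D^2\le P(1-P)$ give the second assertion.

For the last one, put $w=x_1x_3=x_1^{1+J_d/J}$. Equation (3) gives $h/C_1=(1-x_1^2)/(2w)$. As $J_d/J\to-1$, the criticality condition forces $x_1\to0$ and $w\to1/2$ at $T_c$. At $T=qT_c$ we therefore have $C_1\to\infty$ and $h/C_1\to2^{1/q-1}$. By dominated convergence,

$$\bar e\to\frac1{2\pi}\int_{-\pi}^\pi\operatorname{sign}\left(2^{1/q-1}-\cos p\right)dp.$$

This equals $1$ for $q\le1$ and $1-\frac2\pi\arccos2^{1/q-1}$ for $q>1$. It decreases through $1/\sqrt2$ at the value (24). $\square$

**10. Discussion.** The interval $-0.4\le J_d/J\le1$ found in [3] is not a limit of cross-training itself. With the layer (7), training on the isotropic model alone gives the exact critical temperature and $\nu=1$ in the limit of large $L$, throughout the ferromagnetic domain. This includes the orthogonal anisotropy studied in [5]. The $1/L$ bound on the shift and the $1/L$ order of the width, which were assumed in the numerical extrapolations, are proved here for these networks.

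The results also clarify the role of the disorder temperature. Theorems 1 and 2 hold even when the test interval contains snapshots with oscillating correlations. The failure in Theorem 3 occurs at $T_c$, below the disorder temperature, and also for $J_d>0$, where there is no disorder point.

Its cause is that complete training on raw snapshots selects the nearest-neighbour correlation, whose critical value (25) is not universal. That value changes only from $1/\sqrt2$ to $2/3$ as $J_d/J$ goes from $0$ to $1$, but it tends to $1$ as $J_d/J\to-1$. Near full frustration, a critical snapshot has almost the bond statistics of a ground state. This asymmetry is qualitatively consistent with the one reported in [3].

The theorems have definite limits. They are asymptotic in $L$ at fixed couplings, and our constants are not uniform as $J_d/J\to-1$, so they do not predict the accuracy at $L\le120$. They determine the order of the shift and of the half-widths, but not the amplitudes or the Gaussian shape of the peak. The network of [3], trained for one epoch on raw snapshots, is covered by neither case. Theorems 1 and 2 apply to such an architecture once it is placed behind the layer (7), and Theorem 3 describes the ideal limit of complete training without it.
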